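\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\mass}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Riemannian Penrose inequality for smooth metric measure spaces and a lower bound for the fractional mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the sharp Riemannian Penrose inequality for the mass that Almaraz, de Lima and Wang attached to smooth metric measure spaces modeled on the weighted half-space. It holds in every dimension and for every real weight exponent $m>0$, with no assumption on the topology of the space or of the horizon. As a consequence, for orders $0<\gamma<1/2$, the constant term of the Green's function of the fractional conformal Laplacian is bounded below by an explicit power of the weighted area needed to enclose a horizon. The proof uses a discrete form of Bray's conformal flow and replaces its convergence theory by a symmetrization argument.
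\end{abstract}

\section{Introduction}

Penrose \cite{Pen} argued that an isolated gravitational system has at least the mass of the Schwarzschild black hole with the same horizon area. For time-symmetric data this sharpens the positive mass theorem of Schoen and Yau \cite{SY1}. It was proved in dimension three by Huisken and Ilmanen \cite{HI}, for connected horizons, and by Bray \cite{Bray}. Bray and Lee \cite{BL} reached dimension seven, and Bi and Zhu \cite{BZ} recently treated all dimensions; see also \cite{OAI}.

For manifolds modeled on a half-space, the mass was introduced in \cite{ABL}, and Eichmair and Koerber \cite{EK} proved the Penrose inequality up to dimension seven. McCormick \cite{McC} obtained a Penrose inequality for weighted manifolds modeled on the whole Euclidean space.

Almaraz, de Lima and Wang \cite{ALW} extended the mass of \cite{ABL} to smooth metric measure spaces (SMMS) $(M^{n+1},g,v^mdvol_g)$ modeled on $(\R^{n+1}_+,\delta,x_{n+1}^mdx)$. They showed that it recovers the constant term of the Green's function in the fractional Yamabe problem of order $\gamma=(1-m)/2$. They conjectured that it is non-negative under dominant energy conditions \cite[Conjecture 1.3]{ALW}, and they exhibited Schwarzschild spaces with a weighted minimal hemisphere \cite[Remark 4.2]{ALW}. The purpose of this paper is to prove, for all $m>0$, the stronger statement that these Schwarzschild spaces have the least mass for a given horizon area.

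We fix $n\geq2$ and $m>0$. The weighted scalar curvature, and the weighted mean curvature and area of a hypersurface $\Gamma$ with unit normal $\nu$, are
\[
R=R_g-2m\frac{\Delta_gv}{v}+m(m-1)\frac{1-|\nabla v|^2}{v^2},\qquad
H=H_g+m\,\nu(\log v),\qquad |\Gamma|=\int_\Gamma v^m .
\]

\begin{definition}\label{def:ext}
An \emph{exterior SMMS} is a triple $(M^{n+1},g,v^mdvol_g)$, where $M$ is a connected manifold with corners and $\partial M=\Sigma\cup S$, such that:
\begin{enumerate}
\item[(i)] $g$ and $v\geq0$ are smooth on $M$, $v^{-1}(0)=\Sigma$, and $|\nabla v|=1$ on $\Sigma$;
\item[(ii)] $S$ is compact, possibly empty or disconnected, and meets $\Sigma$ orthogonally along $\partial S$;
\item[(iii)] the complement of a compact set consists of finitely many ends, each with coordinates $\{x\in\R^{n+1}_+:r=|x|>1\}$ in which, for some $a\in\R$ and $0<\epsilon<1$,
\[
g=(1+ar^{1-n-m})\delta+O'(r^{\epsilon-n-m}),\qquad
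v/x_{n+1}=1+\tfrac a2r^{1-n-m}+O'(r^{\epsilon-n-m}).
\]
\end{enumerate}
\end{definition}

As in \cite{ALW}, $O'$ includes the corresponding bound on first derivatives. We distinguish one end. Its mass is
\[
\mass=(n+m)(n+m-1)\,a\,\sigma,\qquad \sigma=\int_{|x|=1,\ x_{n+1}>0}x_{n+1}^m .
\]
For $m<1$ this equals the flux integral of \cite{ALW}, by Theorem 1.1 of that paper. The \emph{enclosing area} $\A$ is the infimum of $|\Gamma|$ over compact hypersurfaces $\Gamma$, with $\partial\Gamma\subset\Sigma$, that separate the infinity of the distinguished end from $S$ and from the infinities of the other ends. If there is one end and $S$ is outer-minimizing, then $\A=|S|$. If there is nothing to separate, then $\A=0$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $m>0$. Suppose that an exterior SMMS has $R\geq0$ on $M\setminus\Sigma$, and $H\leq0$ on $S$ for the normal pointing into $M$. Then
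\begin{equation}\label{eq:penrose}
\mass\ \geq\ (n+m)\,\sigma\Big(\frac{\A}{\sigma}\Big)^{\frac{n+m-1}{n+m}}.
\end{equation}
\end{theorem}

The inequality is sharp. Let $A>0$ and $U=1+Ar^{1-n-m}$, and consider
\[
g=U^{\frac4{n+m-1}}\delta,\qquad v=U^{\frac2{n+m-1}}x_{n+1}\qquad\text{on }\{r^{n+m-1}\geq A\}.
\]
This space has $R=0$ and $\mass=4(n+m)\sigma A$. Its inner hemisphere is weighted minimal and the other coordinate hemispheres have $H>0$. Hence $\A=|S|=\sigma(4A)^{\frac{n+m}{n+m-1}}$, and equality holds.

\begin{remark}
When $0<m<1$, the condition $|\nabla v|=1$ on $\Sigma$ follows from the integrability of $|R|v^m$ assumed in \cite[Conjecture 1.3]{ALW}. So the case $\A=0$ of \eqref{eq:penrose} contains the inequality conjectured there for these $m$. We do not characterize equality in \eqref{eq:penrose}, and we do not treat $m<0$.
\end{remark}

Our second result concerns a conformally compact Einstein manifold $X^{n+1}$, with smooth geodesic compactification $(\overline X,\overline g)$ and defining function $\rho$. Suppose that $n=2$ or that the conformal infinity is locally conformally flat. Choose $\overline g$ so that the boundary metric is flat near a boundary point $p$. Assume, as in \cite[Theorem 1.2]{ALW}, that there is a positive Green's function
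\[
G_p=d_{\overline g}(\cdot,p)^{2\gamma-n}+A+o(1)
\]
for the fractional conformal Laplacian of order $2\gamma$. The \emph{stereographic projection} is $\overline X\setminus\{p\}$ with $g=G_p^{4/(n-2\gamma)}\overline g$, $v=G_p^{2/(n-2\gamma)}\rho$ and $m=1-2\gamma$. Kim, Musso and Wei \cite{KMW} conjectured that $A\geq0$. We obtain a quantitative bound.

\begin{theorem}\label{thm:frac}
Let $0<\gamma<1/2$. Let $M$ be either the exterior of a compact hypersurface $S$ of the stereographic projection, with $H\leq0$ and orthogonal to the boundary, or a connected finite cover of the stereographic projection. If $\A$ is the enclosing area of $M$, then
\[
A\ \geq\ \frac14\Big(\frac{\A}{\sigma}\Big)^{\frac{n-2\gamma}{n+1-2\gamma}}.
\]
\end{theorem}

A cover of degree at least two has several ends, so it has $\A>0$. The bound is therefore non-trivial whenever $\pi_1(X)$ has a proper subgroup of finite index.

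If $m$ is an integer and the warped product $g+v^2g_{\mathbb S^m}$ closes up smoothly along $\Sigma$, Theorem \ref{thm:main} is the classical inequality in dimension $n+1+m$. For other $m$ there is no such manifold, and the weight degenerates where the horizons meet $\Sigma$. We follow the plan of Bray \cite{Bray}, which combines a conformal flow with a mass--capacity inequality obtained by doubling as in \cite{BM}. Three points need different arguments.

First, the condition $R\geq0$ implies a weighted $\mu$-bubble inequality in the sense of Gromov \cite{Gro2}, with prescribed mean curvature $m/v$; see \eqref{eq:key}. Starting from a negative mass, we spread many copies of the space over a large sphere and solve a Jang equation. This contradicts the weighted positive mass theorem of Brendle and Wang \cite{BW}.

Second, the horizons of the flow may be singular, and we have no regularity theory for them on $\Sigma$. We enclose each of them in a smooth hypersurface with $H<0$, adapting a smoothing idea of Gromov \cite{Gro1}.

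Third, we never show that the flow converges. We bound the capacities of the horizons, and then compare the final conformal factor with a radial one by rearrangement. This gives the sharp constant directly. We have not found this argument in the literature, even in the unweighted case.

The paper is organized as follows. Section \ref{sec:smms} collects basic facts on SMMS, and Section \ref{sec:red} reduces the problem to a convenient class of spaces. Section \ref{sec:sign} determines the sign of the mass in that class. Section \ref{sec:cap} deals with trapped regions and their capacity. The two theorems are proved in Section \ref{sec:flow}. The Appendix contains two smoothing calculations.

\section{Smooth metric measure spaces}\label{sec:smms}

\noindent\textbf{Agreement.} Throughout the paper,
\[
N=n+1+m>3,\qquad c_N=\frac{4(N-1)}{N-2},\qquad q=\frac{2N}{N-2},\qquad \ell=\frac{2(N-1)}{N-2}=1+\frac q2 .
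\]
We write $d\mu=v^mdvol_g$, $\Div_mX=v^{-m}\Div(v^mX)$ and $\Delta_m=\Div_m\nabla$, so that $H=\Div_m\nu$. Norms are taken with respect to $\mu$. The measure and the Laplacian of the model $(\R^{n+1}_+,\delta,x_{n+1}^mdx)$ are $\mu_0$ and $\Delta_0$. No boundary condition is imposed on test functions along $\Sigma$.

\medskip
The conformal change by $u>0$ is $(g_u,v_u)=(u^{4/(N-2)}g,\,u^{2/(N-2)}v)$. It multiplies weighted volumes by $u^q$, weighted areas by $u^\ell$, and $|\nabla f|^2d\mu$ by $u^2$. It preserves the condition $|\nabla v|=1$ on $\Sigma$, and by \cite[Section 3]{ALW}
\begin{equation}\label{eq:conf}
R_u=u^{1-q}(-c_N\Delta_mu+Ru),\qquad H_u=u^{-\frac2{N-2}}\big(H+\ell\,\nu(\log u)\big).
\end{equation}

By the coarea formula and approximation, $\A$ can be computed with sets of finite weighted perimeter. Also $\A=\inf\int|\nabla f|\,d\mu$, over Lipschitz functions that vanish far out in the distinguished end and equal $1$ on $S$ and far out in the other ends.

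Cabr\'e and Ros-Oton \cite{CR} proved that half-balls centered on $\partial\R^{n+1}_+$ minimize weighted perimeter in the model among sets of given weighted volume. By symmetrization, if $f\geq1$ on $E$ and $f$ tends to zero at infinity, then
\begin{equation}\label{eq:isocap}
\mu_0(E)\leq\frac\sigma N\Big(\frac1{(N-2)\sigma}\int|\nabla f|^2d\mu_0\Big)^{\frac N{N-2}} .
\end{equation}
The weight is doubling and satisfies the Poincar\'e inequality on half-balls. The usual patching argument therefore gives, on every exterior SMMS,
\begin{equation}\label{eq:sob}
\|f\|_{N/(N-1)}\leq C\|\nabla f\|_1,\qquad \|f\|_q\leq C\|\nabla f\|_2
\end{equation}
for compactly supported $f$. Moser's iteration and Harnack's inequality hold up to $\Sigma$.

Let $s$ be the distance to $\Sigma$, so that $g=ds^2+g_s$ near $\Sigma$. We call the space \emph{even} if $g_s$ and $v/s$ are smooth even functions of $s$. Then $g$ extends smoothly to the double of $M$ across $\Sigma$, and $v$ extends as an odd function. In this case $\nabla^2v/v$ is locally bounded and $\Delta_m$ preserves smooth even functions. A hypersurface is \emph{even} if its double is smooth and transverse to $\Sigma$.

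We use the Schauder theory of \cite{TTV}. For $m>-1$, weak solutions of $\Div(s^m\mathbf A\nabla u)=s^mf$ with the natural boundary condition are $C^{k+2,\alpha}$ up to $s=0$ if $\mathbf A\in C^{k+1,\alpha}$ is uniformly elliptic and $f\in C^{k,\alpha}$. Hence, on an even space, weak solutions of $-\Delta_mu+Vu=f$ with smooth even data are smooth. They are also even: the first odd term $u_js^j$ of the Taylor series would contribute $j(j-1+m)u_js^{j-2}$ to the equation, and nothing could cancel it.

An even exterior SMMS with $S=\emptyset$ is called \emph{regular} if each end is, near infinity, the conformal change of the model by a function $U$ with $\Delta_0U=0$ and $U\to1$. The inversion $x\mapsto x/r^2$ carries the model to its conformal change by $r^{2-N}$. A decaying $\Delta_0$-harmonic function is $O(r^{2-N})$ by the maximum principle, so its Kelvin transform is bounded and extends smoothly to the origin. Thus
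\[
U=1+Ar^{2-N}+O(r^{1-N})
\]
with derivatives, and $\mass=4(N-1)\sigma A$. Suppose that $u>0$ is even, is $\Delta_m$-harmonic near infinity, tends to $u_\infty>0$, and that $\nabla u$ has outward flux $-B$ in the distinguished end. After rescaling the coordinates, we get
\begin{equation}\label{eq:massu}
\mass_u=u_\infty^2\mass+c_Nu_\infty B .
\end{equation}

\section{Reduction to regular spaces}\label{sec:red}

\begin{proposition}\label{prop:red}
Under the hypotheses of Theorem \ref{thm:main}, there are regular spaces with $R\geq0$ whose masses tend to $\mass$ and whose enclosing areas are at least $\A-o(1)$.
\end{proposition}

\begin{proof}
We say that a compactly supported function $V$ has \emph{size at most $\beta$} if, for all Lipschitz $f$,
\[
\Big|\int Vf\,d\mu\Big|\leq\int(\alpha_1|\nabla f|+\alpha_0|f|)\,d\mu,\qquad
\|\alpha_1\|_2+\|\alpha_1\|_{2N}+\|\alpha_0\|_1+\|\alpha_0\|_N\leq\beta .
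\]
We make three modifications, choosing their parameters in order. Each changes $g$ and $v$ by factors that tend uniformly to $1$. So the constants in \eqref{eq:sob} stay bounded and the enclosing area changes by $o(1)$.

\medskip\noindent\textbf{Step 1: the horizon.}
If $S\neq\emptyset$, we double $M$ across $S$ and distinguish the original end. The enclosing area does not decrease. Indeed, if a competitor on the double restricts to $f_+$ and $f_-$ on the two copies, then $f_++1-f_-$ is a competitor on $M$.

We smooth the double by Lemma \ref{lem:double}. Then $R\geq V_1$, where $V_1$ is smooth, bounded independently of the smoothing parameter, and supported in a shrinking neighborhood of $S$. The size of $V_1$ tends to zero.

\medskip\noindent\textbf{Step 2: the ends.}
In each end, write $(g,v)$ as the conformal change of $(g',x_{n+1}\omega)$ by $U=1+\frac{N-2}4ar^{2-N}$. Put $\theta=N-1-\epsilon>N-2$. Since $N>3$, both $g'-\delta$ and $\omega-1$ are $O'(r^{-\theta})$. The function $\vartheta=\omega^2|dx_{n+1}|^2_{g'}$ equals $1$ on $\Sigma$, so
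\[
|\vartheta-1|\leq Cx_{n+1}r^{-\theta-1}.
\]
Multiply $g'-\delta$ and $\vartheta-1$ by a cutoff that is $1$ for $r\leq\Lambda$ and $0$ for $r\geq2\Lambda$, and redefine $\omega$ accordingly. This preserves these bounds and the condition $|\nabla v|=1$ on $\Sigma$.

The new space has $R=0$ for $r\geq2\Lambda$. The second derivatives of $g'$ and $\omega$ enter $R$ linearly, so
\[
R=\partial_iF^i+G,\qquad |F|\leq Cr^{-\theta-1},\qquad |G|\leq Cr^{-\theta-1}/x_{n+1}.
\]
Here the bound on $\vartheta-1$ controls the term $(1-|\nabla v|^2)/v^2$. Let $V_2$ be the new $R$ multiplied by a cutoff that is $0$ for $r\leq\Lambda/2$ and $1$ for $r\geq\Lambda$. Then $R\geq V_1+V_2$ everywhere. We integrate by parts and use
\[
m\int|f|\,x_{n+1}^{m-1}dx\leq\int|\partial_{n+1}f|\,x_{n+1}^m\,dx
\]
for compactly supported $f$. This shows that for $V_2$ we may take $\alpha_1=C\Lambda^{-\theta-1}$ and $\alpha_0=C\Lambda^{-\theta-2}$ on $\{\Lambda/4\leq r\leq4\Lambda\}$, and zero elsewhere. Since $\theta>N-2$, the size of $V_2$ tends to zero as $\Lambda\to\infty$.

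\medskip\noindent\textbf{Step 3: the boundary.}
The space is now even outside a compact set. Let $\chi$ be a compactly supported function on $\Sigma$ that equals $1$ wherever evenness fails. Let $\chi_1$ be $1$ on $[0,1]$ and $0$ on $[2,\infty)$. In Fermi coordinates, replace $g_s$ and $v/s$ by their convex combinations with $g_0$ and $1$, giving the latter the weight $\chi\cdot\chi_1(s/\ve)$.

The result is even. In the modified layer, first derivatives are bounded and second derivatives are $O(1/\ve)$. So the new curvature $\widehat R$ is $O(1/s)$ there. With $\chi_2=\chi_1(s/2\ve)$, set
\[
V=\chi_2\widehat R+(1-\chi_2)(V_1+V_2).
\]
This function is smooth, even and compactly supported, and $\widehat R\geq V$. It differs from $V_1+V_2$ by $O(1/s)$ on a compact part of $\{s\leq4\ve\}$. For $f$ supported in a fixed collar,
\[
m\int_0^{4\ve}|f|\,s^{m-1}ds\leq\int\min(s,4\ve)^m\,|\partial_sf|\,ds .
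\]
So the difference admits $\alpha_1=C\min(1,(\ve/s)^m)$ and $\alpha_0=C\ve^m$ on a fixed compact set. The change of the measure contributes a bounded function supported in the same layer. Hence $V$ has size at most $\beta$, with $\beta$ as small as we like.

\medskip\noindent\textbf{Step 4: the conformal correction.}
By H\"older's inequality and \eqref{eq:sob},
\[
\Big|\int Vf^2d\mu\Big|\leq C\beta\|\nabla f\|_2^2,\qquad \Big|\int Vf\,d\mu\Big|\leq C\beta\|\nabla f\|_2 .
\]
So $c_N\Delta_mu=Vu$ has a solution tending to $1$ in every end, with $\|\nabla u\|_2\leq C\beta$. Moser's iteration applies because $\alpha_1\in L^{2N}$ and $\alpha_0\in L^N$, and it gives $\|u-1\|_\infty\leq C\beta$. Testing with a fixed function that is $1$ in the distinguished end and $0$ in the others shows that the flux of $\nabla u$ there is $O(\beta)$. The conformal change by $u$ is regular and has $R_u=u^{2-q}(\widehat R-V)\geq0$. Its mass is $\mass+O(\beta)$ by \eqref{eq:massu}.
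\end{proof}

\section{The sign of the mass}\label{sec:sign}

\begin{proposition}\label{prop:sign}
A regular space with one end and $R\geq0$ has $\mass\geq0$.
\end{proposition}

For a metric $g$, a weight $\rho>0$ and a function $h$, put
\[
R^\rho=R_g-2\Delta_g\log\rho-|\nabla\log\rho|^2,\qquad \Ric^\rho=\Ric_g-\nabla^2\log\rho,\qquad H^\rho=H_g+\nu(\log\rho),
\]
and $D=R^\rho+h^2-2|\nabla h|$. A direct calculation gives
\begin{equation}\label{eq:key}
D=R+m\,\frac{(1-|\nabla v|)^2}{v^2}\ \geq\ R\qquad\text{when }\rho=v^m,\ h=\frac mv .
\end{equation}
This is where the sign of $m$ first matters. If a hypersurface $\Gamma$ has $H^\rho=h$ and second fundamental form $\Pi$, the Gauss equation yields
\begin{equation}\label{eq:gauss}
2\big(\Ric^\rho(\nu,\nu)+|\Pi|^2+\nu(h)\big)=R^\rho-R^\rho_\Gamma+h^2+|\Pi|^2+2\nu(h)\ \geq\ D-R^\rho_\Gamma .
\end{equation}

We need the following case of \cite[Theorem 1.5]{BW}, in which both mass coefficients of that theorem vanish.

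\begin{theorem}[Brendle--Wang]\label{thm:BW}
Let $(G,\bar g)$ be a complete connected manifold of dimension $d\geq4$, with a smooth weight $\bar\rho>0$. Suppose that one end is the exterior of a ball in $\R^d$, on which
\[
|\partial^k(\bar g-\delta)|+|\partial^k(\bar\rho-1)|=O(r^{1-d-k})\qquad\text{for all }k\geq0.
\]
The other ends are arbitrary. Then one cannot have both $R^{\bar\rho}>0$ on $G$ and $R^{\bar\rho}\geq cr^{-d-1}$, $c>0$, on that end.
\end{theorem}

We also use the regularized minimum \cite[Lemma I.5.18]{Dem}. It is a smooth, concave, non-decreasing function of finitely many variables. It commutes with the addition of constants, and it ignores any variable that exceeds the minimum by a prescribed small amount. In particular it preserves an inequality $\Delta_mf\leq-c$.

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Suppose that $\mass<0$.

\medskip\noindent\textbf{Step 1: a radial end.}
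We argue as Lohkamp \cite{Loh}. For large $r_1$ we have $U<1$ on $\{r=r_1\}$. Choose $\ve_1,\ve_2>0$ so small that
\[
U_0(r)=1-\ve_1-\ve_2r^{1-N}
\]
exceeds $U$ there. Then choose $r_2>r_1$ with $U_0<U$ on $\{r=r_2\}$. The function $U_0$ is increasing and $\Delta_0U_0<0$.

A small conformal change by the potential of a non-negative even function makes $R>0$ on the compact core bounded by $\{r=r_2\}$, and keeps these two inequalities. We then take the regularized minimum of $U$ and $U_0$ on $\{r_1\leq r\leq r_2\}$. We obtain an even space with $R>0$ whose conformal factor is $U_0$ for $r\geq r_2$.

\medskip\noindent\textbf{Step 2: many copies of the core.}
Let $\mathcal B$ be the round $n$-sphere of radius $L$ if $n\geq3$, and the flat square torus of side $L$ if $n=2$. Put $\Lambda=10r_2$, and choose a maximal $2\Lambda$-separated set $\{y_i\}\subset\mathcal B$. On $\mathcal B\times[0,5\Lambda]$, with points $(y,z)$, take the product metric and $v=z$. Let
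\[
r_i=\big(\dist(y,y_i)^2+z^2\big)^{1/2}.
\]
Using normal coordinates and a cutoff supported in $\{r_i<\Lambda\}$, make the metric Euclidean on each $\{r_i\leq\Lambda/2\}$. This background is even, and on balls of fixed radius it converges smoothly to the model as $L\to\infty$.

Choose $U_\infty(z)=\alpha-\alpha'z^{-m}$, with $\alpha'>0$, so that $U_\infty([\Lambda,5\Lambda])\subset(U_0(3\Lambda),U_0(4\Lambda))$. Then $U_\infty'>0$ and $\Delta_0U_\infty<0$. On $\{\min_ir_i\geq r_2\}$, let $U$ be the regularized minimum of the functions $U_0(r_i)$ and, where $z\geq\Lambda$, of $U_\infty(z)$.

This is well defined, because $\min_ir_i<3\Lambda$ on $\{z\leq\Lambda\}$. Only indices with $r_i<5\Lambda$ contribute. We have $U=U_0(r_i)$ where $r_i\leq\Lambda/2$, and $U=U_\infty$ where $z\geq4\Lambda$. For large $L$, the conformal change by $U$ has $R>0$. We replace each half-ball $\{r_i<r_2\}$ by a copy of the core.

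The result is a compact even space $Y$ with $R>0$. Its boundary consists of $\Sigma$ and of $\Gamma_+=\mathcal B\times\{5\Lambda\}$. By \eqref{eq:conf}, for the outward normal,
\begin{equation}\label{eq:gain}
H-\frac mv=c_1>0\quad\text{on }\Gamma_+,\qquad\text{with $c_1$ independent of $L$.}
\end{equation}
Put $\rho=v^m$ and $h=m/v+\ve_0\chi$, where $\chi\geq0$ is supported near $\Sigma$ and equals $1$ in a smaller neighborhood. By \eqref{eq:key}, $D>0$ for small $\ve_0>0$. By evenness, both $m/v$ and the mean curvature $H^\rho$ of the level sets of $s$ equal $m/s+O(s)$. So there is $s_0>0$ such that
\begin{equation}\label{eq:inner}
0<H^\rho\leq h-\ve_0/2\qquad\text{on the level sets }0<s\leq4s_0,\text{ with normal }\nabla s.
\end{equation}

\medskip\noindent\textbf{Step 3: the case $n=2$.}
Minimize $\int_{\partial E}\rho-\int_Eh\rho$ among sets $E$ that contain $\{s\leq s_0\}$. The inequalities \eqref{eq:gain} and \eqref{eq:inner} are strict barriers. We obtain a smooth closed stable surface $\Gamma$ with $H^\rho=h$, homologous to $\Gamma_+$ modulo $2$.

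Use $\rho^{-1/2}$ as a test function in the stability inequality on a component of $\Gamma$. By \eqref{eq:gauss}, its total scalar curvature is at least $\int D>0$. So every component has finite fundamental group, and every map from it to a torus is null-homotopic. But collapsing the cores gives a map $Y\to\mathcal B$ that is a homeomorphism on $\Gamma_+$. This is a contradiction.

\medskip\noindent\textbf{Step 4: a Euclidean end for $n\geq3$.}
Near $\Gamma_+$ the metric is $dt^2+\varphi(t)^2g_{\mathbb S^n}$ with $t\leq0$. There $\rho$ and $h$ depend only on $t$, and $h'\leq0$. The radius $L'=\varphi(0)$ is a fixed multiple of $L$. For $t>0$ set
\[
\varphi=r=L'+t,\qquad h=0,\qquad \rho=\rho_\infty\Big(1-\frac12\Big(\frac{L'}r\Big)^n\Big)^2,
\]
with the constant $\rho_\infty$ chosen to make $\rho$ continuous. Here $D=-4\rho^{-1/2}\Delta\rho^{1/2}\geq cr^{-n-2}$, and the spheres have $H^\rho=O(1/L)$. We fix $L$ so large that, by \eqref{eq:gain}, $H^\rho-h$ jumps down at $t=0$. Lemma \ref{lem:radial} then smooths the data, keeping $D>0$ and $h\geq0$.

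\medskip\noindent\textbf{Step 5: the Jang equation.}
We use the capillary regularization of Schoen and Yau \cite{SY2}, which also underlies the high-dimensional argument of \cite{BW2}. Double the manifold across $\Sigma$, and change $\rho$ on $\{|s|<s_0\}$ to make it smooth and positive. Write
\[
W=\sqrt{1+|\nabla f|^2},\qquad \mathcal Mf=\rho^{-1}\Div(\rho\nabla f/W).
\]
Let $b(s)\in[-1,0]$ be smooth and even, non-decreasing in $|s|$, and equal to $|s|/4s_0-1$ for $s_0\leq|s|\leq4s_0$. For small $\tau>0$ put $\overline f=\ve_0b/2\tau$. Choose a smooth $h_\tau\geq0$ such that:
\begin{itemize}
\item $h_\tau=h$ outside $\{|s|<2s_0\}$;
\item $h_\tau\geq h$ on $\{s_0\leq|s|\leq2s_0\}$;
\item $h_\tau\geq\mathcal M\overline f+\ve_0$ on $\{|s|\le s_0\}$.
\end{itemize}
By \eqref{eq:inner}, $\mathcal M\overline f\leq h_\tau+\tau\overline f$ on $\{|s|\leq4s_0\}$. Cut both ends at $r=1/\tau$, and consider
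\begin{equation}\label{eq:jang}
\mathcal Mf=h_\tau+\tau f,\qquad f=0\ \text{ on }\{r=1/\tau\}.
\end{equation}

The maximum principle gives $-\tau^{-1}\sup h_\tau\leq f\leq0$. It also gives $f\leq\overline f$ on $\{|s|\leq4s_0\}$, so that
\begin{equation}\label{eq:down}
f\leq-\ve_0/8\tau\qquad\text{on }\{|s|\leq3s_0\}.
\end{equation}
Fix a large $r_0$, and let $\underline f$ be the radial function on $[r_0,1/\tau]$ with
\[
\rho\,r^n\frac{\underline f'}{\sqrt{1+\underline f'^2}}=\rho(r_0)r_0^n,\qquad\underline f(1/\tau)=0.
\]
It is bounded and satisfies $\mathcal M\underline f=0\geq\tau\underline f$. Since $\underline f'(r_0)=+\infty$, the function $\underline f-f$ has no maximum at $r_0$. Hence
\begin{equation}\label{eq:decay}
0\geq f\geq\underline f\geq-Cr^{1-n}\qquad\text{for }r\geq r_0,
\end{equation}
and $\nabla f$ is bounded on the boundary, uniformly in $\tau$.

We estimate the gradient in the manner of Korevaar \cite{Kor}. Let $k=h_\tau+\tau f$, regarded as a function independent of the vertical variable. Let $\nu=(\nabla f,-1)/W$ be the normal of the graph, and let $\Delta_\rho$ be the weighted Laplacian of the graph. Vertical translations preserve the equation $H^\rho=k$, so $\Theta=1/W$ satisfies
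\begin{equation}\label{eq:jacobi}
\Delta_\rho\Theta+\big(\Ric^\rho(\nu,\nu)+|\Pi|^2+\nu(k)\big)\Theta=0 .
\end{equation}
Moreover $\Delta_\rho f=k/W$, and $\nu(k)\geq\nu(h_\tau)$.

Fix $K>0$. For small $\tau$, the set $\{f>-K\}$ misses $\{|s|\leq3s_0\}$, by \eqref{eq:down}. On this set $k\geq-1$, and \eqref{eq:jacobi} gives $\Delta_\rho\log W\geq|\nabla\log W|^2-C$, with $C$ independent of $K$ and $\tau$. Put $\eta=e^{\lambda f}-e^{-\lambda K}$. At a positive interior maximum of $\eta W$ we get $\Delta_\rho\eta\leq C\eta$, and therefore
\[
\lambda^2(1-W^{-2})-\lambda\leq C .
\]
For a large fixed $\lambda$ this forces $W\leq2$. So $\eta W\leq C$ everywhere.

With constants depending on $\tau$, the same calculation bounds $\nabla f$ globally, also when $h_\tau$ is multiplied by a number in $[0,1]$. Thus \eqref{eq:jang} has a smooth solution $f_\tau$, by the continuity method.

Let $\tau\to0$ along a subsequence. By the gradient bound, $e^{\lambda f_\tau}$ converges locally uniformly to a Lipschitz function. On the open set where the limit is positive, $f_\tau$ converges smoothly to a solution of $\mathcal Mf=h$, and $f\to-\infty$ at the boundary of this set. By \eqref{eq:down} the set stays away from $\Sigma$, and by \eqref{eq:decay} it contains the Euclidean end.

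Let $(G,\bar g)$ be the component of the graph of $f$ over that end. It is complete. By \eqref{eq:decay} and elliptic estimates, $\partial^jf=O(r^{1-n-j})$ for all $j$. So $\bar g=g+df^2$ and $\bar\rho=\rho\Theta/\rho_\infty$ have the decay required in Theorem \ref{thm:BW}, with $d=n+1$. Finally, \eqref{eq:jacobi} with $k=h$ and \eqref{eq:gauss} give
\[
R_G^{\bar\rho}=R_G^\rho-2\frac{\Delta_\rho\Theta}{\Theta}+|\nabla\log\Theta|^2\ \geq\ D .
\]
This contradicts Theorem \ref{thm:BW}.
\end{proof}

\section{Trapped regions and capacity}\label{sec:cap}

In this section $M$ is regular, has $R\geq0$, and has at least two ends. Let $\Omega_0$ be the closed region beyond large coordinate hemispheres in the non-distinguished ends. Its boundary is even and has $H<0$ for the normal pointing out of $\Omega_0$.

A set $E$ is \emph{admissible} if $E\supset\Omega_0$ and $E\setminus\Omega_0$ is bounded. We write $P(E)$ for its weighted perimeter and $\mu(E)$ for the measure of $E\setminus\Omega_0$. Then $P(E)\geq\A$. Let $\Capa(E)$ be the infimum of $\int|\nabla f|^2d\mu$ over Lipschitz functions with $f=1$ on $E$ and $f\to0$ in the distinguished end. A closed admissible domain is \emph{trapped} if its complement is connected and its boundary is smooth, even, and has $H<0$.

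\begin{lemma}\label{lem:smooth}
Let $\eta$ be smooth and positive on $M$, and let $E$ minimize $P(E)+\int_{E\setminus\Omega_0}\eta\,d\mu$ among admissible sets. Then the support $K$ of $E$ lies in the interior of a trapped domain.
\end{lemma}

\begin{proof}
For a unit vector $\nu$, let $\pi_\nu$ be the projection onto $\nu^\perp$, and put
\[
\mathcal L_\nu\varphi=\Delta_m\varphi-\nabla^2\varphi(\nu,\nu).
\]
If $\nu=\nabla\varphi/|\nabla\varphi|$, then $\mathcal L_\nu\varphi=|\nabla\varphi|\,H$ on the level sets of $\varphi$. We say that $\varphi$ is \emph{good} at a point if $\mathcal L_\nu\varphi<0$ there for every unit $\nu$ with $\pi_\nu\nabla\varphi=0$. Functions defined near points of $\Sigma$ are required to be even. Goodness is an open condition. Let $d=\dist(\cdot,K)$ and $Z=\{\delta\leq d\leq4\delta\}$.

\medskip\noindent\textbf{Claim 1.} If $\delta$ is small and $\beta>0$ is small in terms of $\delta$, then at each $z\in Z$ the function $d-\beta v$ is touched from above by a smooth function that is good at $z$.

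\medskip
Let $y\in K$ be a point nearest to $z$, and let $z'$ be the midpoint of a minimizing geodesic between them.

Suppose first that $z\in\Sigma$. On the double of $M$ across $\Sigma$, the function $\dist(\cdot,z')+d(z')$ is smooth near $z$ and touches $d$ from above. So does its even part $\varphi$. For every $\lambda>0$, the function $\varphi-\lambda v^2$ touches $d-\beta v$ from above near $z$. At $z$ we have $\mathcal L_\nu(v^2)\geq2m$ for all $\nu$. So $\varphi-\lambda v^2$ is good there for large $\lambda$.

Now let $z\notin\Sigma$. We show that $y\notin\Sigma$. Otherwise the geodesic is transverse to the totally geodesic hypersurface $\Sigma$ at $y$. Then $y\notin\Omega_0$, since $\partial\Omega_0$ is orthogonal to $\Sigma$. The unit field $X=-\nabla\dist(\cdot,z')$ has $X(v)>0$ at $y$, so $\Div_mX>0$ near $y$. For small $t>0$, the cap
\[
E\cap\{\dist(\cdot,z')<d(z')+t\}
\]
has positive measure and lies close to $y$. The weighted flux of $X$ through $\Sigma$ is zero. By the divergence theorem, removing the cap lowers both the perimeter and the volume of $E$. This contradicts minimality.

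So $y\notin\Sigma$, and by reflection the whole geodesic avoids $\Sigma$. There is a smooth hypersurface $\Gamma\subset K$ through $y$, bounding a part of $K$, with $H\leq-2c_0$, where $c_0>0$ is independent of $z$ and $\delta$. If $y\in\Omega_0$, take $\partial\Omega_0$. If not, every tangent cone of $E$ at $y$ lies in a half-space. It is then a half-space, and $y$ is a regular point \cite{Giu}, at which $H=-\eta$.

Bend $\Gamma$ slightly into $K$, keeping it tangent at $y$, so that the geodesic has no focal point up to and including $z$. The local distance $\varphi$ from $\Gamma$ is then smooth near $z$ and touches $d$ from above. Along the geodesic, the weighted mean curvature of the parallel hypersurfaces satisfies
\[
H'\leq-\Ric_g(\nabla\varphi,\nabla\varphi)+m\,v^{-1}\nabla^2v(\nabla\varphi,\nabla\varphi)\leq C .
\]
Hence $\Delta_m\varphi(z)\leq-c_0$ for small $\delta$. Riccati comparison gives $\nabla^2\varphi(z)\leq C_\delta\,g$, and therefore
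\[
|\nabla^2\varphi|\leq C_\delta+C|\Delta_m\varphi|+C/v\qquad\text{at }z .
\]
The direction $\nu$ of $\nabla(\varphi-\beta v)$ is within $C\beta$ of $\nabla\varphi$, and $\nabla^2\varphi(\nabla\varphi,\cdot)=0$. Thus $|\nabla^2\varphi(\nu,\nu)|\leq C\beta^2|\nabla^2\varphi|$. Since $\Delta_mv\geq c/v-C$ on $Z$, we obtain at $z$
\[
\mathcal L_\nu(\varphi-\beta v)\leq(1-C\beta^2)\Delta_m\varphi-\frac{c\beta-C\beta^2}{v}+C_\delta\beta<0
\]
for small $\beta$. This proves Claim 1.

\medskip
We take $\beta$ so small that also $\beta v<\delta/4$ on $Z$, and write $d_\beta=d-\beta v$. To each function of Claim 1, add a small multiple of $\dist(\cdot,z)^2$ and subtract a much smaller constant. By compactness we obtain finitely many functions $\varphi_i$, good on closed balls $B_i$, such that:
\begin{itemize}
\item each $B_i$ is centered on $\Sigma$ or disjoint from it;
\item $\varphi_i>d_\beta-\delta/4$ on $B_i$, and $\varphi_i>d_\beta$ on the spherical boundary of $B_i$;
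\item for some $\beta_1>0$, the sets $\{\varphi_i<d_\beta-\beta_1\}$ cover $Z$.
\end{itemize}
Let $\chi_i$ be even cutoffs supported in $B_i$ and equal to $1$ near $\{\varphi_i\leq d_\beta\}$. Put $\Psi=\sum_i\chi_ie^{-\lambda\varphi_i}$. By goodness and compactness, for large $\lambda$ and \emph{every} unit vector $\nu$,
\[
\mathcal L_\nu e^{-\lambda\varphi_i}=\lambda e^{-\lambda\varphi_i}\big(\lambda|\pi_\nu\nabla\varphi_i|^2-\mathcal L_\nu\varphi_i\big)\geq c\lambda e^{-\lambda\varphi_i}\qquad\text{on }B_i .
\]
Hence, on $Z$ and for large $\lambda$,
\[
\mathcal L_\nu\Psi\geq e^{-\lambda d_\beta}\big(c\lambda e^{\lambda\beta_1}-C\lambda^2\big)>0,\qquad d-\delta\leq-\lambda^{-1}\log\Psi\leq d .
\]
Choose $t\in(3\delta/2,2\delta)$ such that $e^{-\lambda t}$ is a regular value of $\Psi$. The domain
\[
\{d\leq\delta\}\cup\{z\in Z:\Psi(z)\geq e^{-\lambda t}\}
\]
has smooth even boundary with $H<0$. Adding the bounded components of its complement gives the required trapped domain.
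\end{proof}

The next lemma is a weighted form of the mass--capacity inequality of Bray \cite{Bray}. We put
\[
\kappa=\mass/c_N .
\]

\begin{lemma}\label{lem:cap}
Let $u>0$ be smooth and even, with $u=1$ on $\Omega_0$ and $u\to u_\infty>0$ in the distinguished end. Suppose that $-\Delta_mu$ is non-negative and compactly supported, with integral $B$. If $\Omega$ is trapped for $(g_u,v_u)$, then its capacity for $(g,v)$ satisfies
\[
\Capa(\Omega)\leq2\kappa+B/u_\infty .
\]
\end{lemma}

\begin{proof}
Double the exterior of $\Omega$, with the structure $(g_u,v_u)$, and smooth it by Lemma \ref{lem:double}. We obtain a regular space with two ends and curvature $\widetilde R\geq0$. Let $w\in(0,1]$ solve $c_N\Delta_mw=\widetilde Rw$, with $w\to1$ in the first end and $w\to0$ in the second. Write
\[
\mathcal E(w)=\int\big(c_N|\nabla w|^2+\widetilde Rw^2\big),
\]
using the metric and measure of the double.

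After the conformal change by $w$, the Kelvin transform closes the second end by a smooth point of $\Sigma$. The result is a regular space with one end and $R=0$. By \eqref{eq:massu} and integration by parts, its mass is $\mass_u-\mathcal E(w)$. Proposition \ref{prop:sign} gives $\mathcal E(w)\leq\mass_u$.

Let $\iota$ be the reflection of the double, and put $\phi=w-w\circ\iota$ on the first half. Then $\phi=0$ on $\partial\Omega$, $\phi\to1$ at infinity, and $|\phi|\leq1$. Its energy on that half is at most $2\mathcal E(w)$. As the smoothing parameter tends to zero, the metric and the weight converge uniformly to those of $(g_u,v_u)$, and $\widetilde R\geq R_u-o(1)$, with equality of the two spaces outside the collar. By \eqref{eq:conf} and integration by parts on $M\setminus\Omega$,
\begin{align*}
2\mass_u+o(1)&\geq\int\big(c_Nu^2|\nabla\phi|^2+u(-c_N\Delta_mu+Ru)\phi^2\big)\,d\mu\\
&=\int\big(c_N|\nabla(u\phi)|^2+R(u\phi)^2\big)\,d\mu+c_Nu_\infty B\\
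&\geq c_Nu_\infty^2\Capa(\Omega)+c_Nu_\infty B .
\end{align*}
The lemma follows on inserting \eqref{eq:massu}.
\end{proof}

\section{The conformal flow and the Penrose inequality}\label{sec:flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:red} we may assume that $M$ is regular. If it has one end, the theorem is Proposition \ref{prop:sign}. Otherwise we are in the setting of Section \ref{sec:cap}. Lemma \ref{lem:cap} with $u=1$ and $\Omega=\Omega_0$ gives $\kappa>0$. Write $\kappa=(N-2)\sigma A$, so that $\mass=4(N-1)\sigma A$. We must show that
\begin{equation}\label{eq:goal}
\A\leq\sigma(4A)^{\frac{N-1}{N-2}} .
\end{equation}

Fix $A''>A'>A$, and put $\kappa'=(N-2)\sigma A'$. Let $T>1$, $\ve=T/J<1$ with $J$ an integer, $t_k=k\ve$, and $b_k=e^{-t_k}-e^{-t_{k+1}}$. Below, $C$ is independent of $T$ and $\ve$, and $C_T$ is independent of $\ve$. Integrals are taken over $M\setminus\Omega_0$.

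We construct smooth even functions $0<\psi_k\leq1$, equal to $1$ near $\Omega_0$ and tending to $0$ at infinity, such that $-\Delta_m\psi_k$ is non-negative and compactly supported. Put
\[
c_k=-\int\Delta_m\psi_k\,d\mu,\qquad B_k=\sum_{j<k}b_jc_j,\qquad u_k=e^{-t_k}+\sum_{j<k}b_j\psi_j .
\]
Then $u_0=1$, $u_{k+1}=u_k-b_k(1-\psi_k)$ and $e^{-t_k}\leq u_k\leq1$. Let $P_k$ be the weighted perimeter for the conformal change by $u_k$, and let
\[
\mathcal F_k(E)=P_k(E)+\ve\mu(E).
\]

Suppose that $u_k$ has been constructed. Large hemispheres have positive weighted mean curvature, so $\mathcal F_k$ has an admissible minimizer $E_k$. By Lemma \ref{lem:smooth}, its support lies in the interior of a domain $\Omega_k'$ that is trapped for $(g_{u_k},v_{u_k})$.

Let $\psi$ be the capacitary potential of $\Omega'_k$ for $(g,v)$. It is continuous up to $\partial\Omega_k'$, also on $\Sigma$. Indeed, if $d$ is the distance to $\Omega_k'$, then $1-C_1(d-C_2d^2)$ is an even lower barrier in a thin collar, for suitable constants. Put $\psi_k=\Phi(\psi)$, where $\Phi$ is smooth and concave, $\Phi=1$ near $1$, and $\Phi$ is linear near $0$, with $\Phi(0)=0$ and slope close to $1$. Then $c_k=\Phi'(0)\Capa(\Omega_k')$. By Lemma \ref{lem:cap} we can arrange that
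\begin{equation}\label{eq:rec}
c_k\leq2\kappa'+e^{t_k}B_k .
\end{equation}

We may choose $E_{k+1}\supset E_k$. To see this, let $E$ minimize $\mathcal F_{k+1}$. Since $u_{k+1}=u_k$ on the support of $E_k$, we have $\mathcal F_{k+1}(E\cap E_k)\geq\mathcal F_{k+1}(E_k)$. By submodularity of the perimeter, $E\cup E_k$ is also a minimizer.

\medskip\noindent\textbf{Claim 1.} We have $c_k\leq\kappa'(1+e^{2t_k})$.

\medskip
By \eqref{eq:rec}, this follows from $B_k\leq2\kappa'\sinh t_k$. The latter holds by induction, because
\[
B_{k+1}-B_k\leq b_k\kappa'(1+e^{2t_k})\leq\kappa'\int_{t_k}^{t_{k+1}}(e^{-t}+e^t)\,dt .
\]

\medskip\noindent\textbf{Claim 2.} Every admissible set has $P_J(E)\geq\A-C_T\sqrt\ve$.

\medskip
Put $\phi_k=1-\psi_k$, so that $u_k^\ell-u_{k+1}^\ell\leq\ell\ve\phi_k$. Then
\[
\mathcal F_k(E_k)\leq\mathcal F_k(E_{k+1})\leq\mathcal F_{k+1}(E_{k+1})+\ell\ve\int_{\partial^*E_{k+1}}\phi_k\,v^m .
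\]
Compare $E_{k+1}$ with the admissible set $E_{k+1}\cap\{\phi_k<\lambda\}$. For almost every $\lambda\in(0,1)$ we get
\[
e^{-\ell T}\,|\partial^*E_{k+1}\cap\{\phi_k>\lambda\}|\leq|E_{k+1}\cap\{\phi_k=\lambda\}| .
\]
We integrate in $\lambda$, and use $\|\nabla\phi_k\|_2^2\leq c_k$ and $\nabla\phi_k=0$ on $E_k$. This gives
\[
\int_{\partial^*E_{k+1}}\phi_k\,v^m\leq e^{\ell T}\int_{E_{k+1}}|\nabla\phi_k|\,d\mu\leq C_T\big(\mu(E_{k+1})-\mu(E_k)\big)^{1/2}.
\]
Summing over $k$ and applying the Cauchy--Schwarz inequality,
\[
\A\leq\mathcal F_0(E_0)\leq\mathcal F_J(E_J)+C_T\,\ve\sqrt{J\mu(E_J)} .
\]
By \eqref{eq:sob}, every admissible set with $P_J(E)\leq P(\Omega_0)$ has $\mu(E)\leq C_T$. This applies to $E_J$, and to any set with $P_J(E)\leq\A$. Since $\ve\sqrt J=\sqrt{T\ve}$, Claim 2 follows.

\medskip
Write $\psi_t=\psi_k$ and $c(t)=c_k$ for $t\in[t_k,t_{k+1})$, and put
\[
w=u_J-e^{-T}=\int_0^Te^{-t}\psi_t\,dt .
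\]

\medskip\noindent\textbf{Claim 3.} We have $\int|\nabla w|^2d\mu\leq2\kappa'T+C$.

\medskip
Integration by parts gives $\int\langle\nabla\psi_t,\nabla\psi_{t'}\rangle\,d\mu\leq c(t)$. Hence
\[
\int|\nabla w|^2d\mu\leq2\int_0^T\!\!\int_t^Te^{-t-t'}c(t)\,dt'\,dt\leq2\int_0^Te^{-2t}c(t)\,dt,
\]
and we apply Claim 1.

\medskip\noindent\textbf{Claim 4.} We have $\displaystyle\int w^q\,d\mu\leq\frac{2\sigma}{N-2}(4A'')^{\frac N{N-2}}\,T+C$.

\medskip
For $0<\lambda<1$, the function $f=\min(1,\psi_t/\lambda)$ equals $1$ on $\{\psi_t>\lambda\}$ and has energy at most $c(t)/\lambda$. Outside a fixed large half-ball, $(g,v)$ is as close to the model as we wish. Cutting $f$ off near this half-ball increases $\|\nabla f\|_2$ by at most a fixed constant. Thus \eqref{eq:isocap} and Claim 1 give
\[
\mu(\{\psi_t>\lambda\})\leq\frac\sigma N\Big(\frac{A''e^{2t}+C}\lambda\Big)^{\frac N{N-2}}=\mu_0(\{\psi_t^*>\lambda\}),
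\qquad \psi_t^*=\min\big(1,(A''e^{2t}+C)r^{2-N}\big).
\]
The functions $\psi_t^*$ are all radially non-increasing. So the Hardy--Littlewood inequality gives $\int F\psi_t\,d\mu\leq\int F^*\psi_t^*\,d\mu_0$ for every $F\geq0$, where $F^*$ is the radial decreasing rearrangement of $F$ in the model. By duality, as in Talenti's comparison method \cite{Tal},
\[
\int w^qd\mu\leq\int(w^*)^qd\mu_0,\qquad w^*=\int_0^Te^{-t}\psi_t^*\,dt .
\]
Since $\int_\R e^{-t}\min(1,be^{2t})\,dt=2\sqrt b$ for $b>0$, we have
\[
w^*\leq\min\Big(1,\ \ 2\sqrt{A''}\,r^{-\frac{N-2}2}+Cr^{2-N},\ \ Ce^Tr^{2-N}\Big).
\]
We use the first bound for $r\leq1$, the second for $1\leq r\leq e^{2T/(N-2)}$, and the third for larger $r$. The first and last ranges contribute at most $C$. The middle range contributes at most $\sigma(4A'')^{N/(N-2)}\cdot2T/(N-2)+C$. This proves Claim 4.

\medskip
For $0<\lambda<1-e^{-T}$ the set $\{w>\lambda\}$ is admissible, and $u_J=\lambda+e^{-T}$ on its boundary. The coarea formula and Claim 2 give, for small $\ve$,
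\[
\int w^{q/2}|\nabla w|\,d\mu\geq(\A-C_T\sqrt\ve)\int_0^{1-e^{-T}}\frac{\lambda^{\ell-1}\,d\lambda}{(\lambda+e^{-T})^\ell}\geq(\A-C_T\sqrt\ve)(T-C).
\]
We bound the left side by the Cauchy--Schwarz inequality and Claims 3 and 4, and let $\ve\to0$. This yields
\[
\A\,(T-C)\leq\big(2(N-2)\sigma A'\,T+C\big)^{1/2}\Big(\frac{2\sigma}{N-2}(4A'')^{\frac N{N-2}}\,T+C\Big)^{1/2}.
\]
Dividing by $T$ and letting $T\to\infty$, we obtain $\A^2\leq\sigma^2(4A')(4A'')^{N/(N-2)}$. Letting $A',A''\to A$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
Here $m=1-2\gamma>0$. By \cite[Theorem 4.8]{ALW}, the stereographic projection has an end as in Definition \ref{def:ext}(iii), has $R=0$, and has mass $4(n+m)\sigma A$.

The weighted scalar curvature of $(\overline g,\rho)$ is smooth up to the boundary, because $\rho$ is geodesic and the boundary is totally geodesic. So $G_p$ is smooth up to the boundary away from $p$, by \cite{TTV}. The condition $|\nabla v|=1$ on $\Sigma$ follows from $|d\rho|_{\overline g}=1$. The end is simply connected, so each end of a finite cover is a copy of it. In both cases Theorem \ref{thm:main} applies, and it gives $4A\geq(\A/\sigma)^{(n+m-1)/(n+m)}$.
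\end{proof}

\appendix
\section{Appendix}

We prove the two smoothing lemmas used above. They are weighted versions of constructions of Gromov and Lawson \cite{GL} and Miao \cite{Miao}. Let $k_\ve$ be a standard even mollifier, supported in $[-\ve,\ve]$ and non-increasing in $|t|$. Then
\begin{equation}\label{eq:tail}
\int_{|t|}^\infty k_\ve\leq\ve\,k_\ve(t).
\end{equation}

\begin{lemma}\label{lem:double}
Let $M$ be an exterior SMMS with $R\geq0$, and with $H\leq0$ on $S\neq\emptyset$. The double of $M$ across $S$ carries smooth, reflection-invariant structures $(g_\ve,v_\ve)$ with $|\nabla v_\ve|=1$ on $\Sigma$. They differ from the doubled structure only in a collar of width $O(\ve)$, and by factors tending uniformly to $1$. Their curvature satisfies $R_\ve\geq-C$.

If $M$ and $S$ are even and $H<0$ on $S$, the new spaces are even, and $R_\ve\geq\max(0,R-C\ve)$ for small $\ve$.
\end{lemma}

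\begin{proof}
Since $S$ is orthogonal to $\Sigma$, it has a defining function $\zeta\geq0$ whose gradient is tangent to $\Sigma$. In the even case we take $\zeta$ even. The flow of $\nabla\zeta/|\nabla\zeta|^2$ gives a collar on which
\[
g=\mathcal N^2d\zeta^2+g_\zeta,\qquad v=v_\zeta,
\]
and $\partial_\zeta\log v$ is smooth up to $\Sigma$. Let $H$ and $\Pi$ refer to the slices. The Gauss and Riccati equations give
\[
R=\mathcal R-2\mathcal N^{-1}\partial_\zeta H-H^2-|\Pi|^2-m(\mathcal N^{-1}\partial_\zeta\log v)^2 .
\]
Here $\mathcal R$ is the weighted scalar curvature of $(g_\zeta,v_\zeta)$ minus $2\Delta_m\mathcal N/\mathcal N$, computed on the slice. It contains no $\zeta$-derivatives, and $R-\mathcal R$ is bounded.

Let $\xi=|t|*k_\ve$, so that $\xi=|t|$ for $|t|\geq\ve$. On the double, use $\mathcal N^2dt^2+g_{\xi(t)}$ and $v_{\xi(t)}$, with $\mathcal N$ also evaluated at $\zeta=\xi(t)$. The formula above gives
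\[
R_\ve=R-2\xi''\mathcal N^{-1}H-(1-\xi'^2)(R-\mathcal R),
\]
where the right side is evaluated at $\zeta=\xi(t)$. We have $0\leq\xi''=2k_\ve\leq C/\ve$, and $1-\xi'^2\leq2\ve\xi''$ by \eqref{eq:tail}.

If $H\leq0$ on $S$, then $H\leq C\ve$ in the modified collar, so $R_\ve\geq-C$. If $H<0$ on $S$, the second term dominates the third for small $\ve$, so $R_\ve$ is at least the value of $R$ at $\zeta=\xi(t)$. In the even case $R$ is smooth, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:radial}
Let $g=dt^2+\varphi(t)^2g_{\mathbb S^n}$, $\rho(t)$ and $h(t)\geq0$ be smooth up to $t=0$ from each side, with $\varphi$ and $\rho$ continuous and positive. Suppose that $h$ is non-increasing, that $D\geq c>0$ on both sides, and that $H^\rho-h$ jumps down at $t=0$. Then the data can be smoothed near $t=0$, keeping $D>0$ and $h\geq0$.
\end{lemma}

\begin{proof}
Put $z=((\log\varphi)',(\log\rho)',h)$. The function $Q=H^\rho-h$ is linear in $z$. Since $h'\leq0$, we have $D=-2Q'+\mathcal G(\varphi,z)$ for a smooth function $\mathcal G$.

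Convolve $\log\varphi$, $\log\rho$ and $h$ with $k_\ve$, and let $j>0$ be the size of the jump of $Q$. By \eqref{eq:tail}, for $|t|\le\ve$, both $\mathcal G(\varphi,z)*k_\ve$ and the value of $\mathcal G$ on the mollified data are within $C\ve k_\ve(t)+o(1)$ of the one-sided limit of $\mathcal G$ from the side containing $t$. So near $t=0$ the mollified data satisfy
\[
D_\ve\geq D*k_\ve+(2j-C\ve)k_\ve-o(1)>0 .
\]
Away from $t=0$ they converge smoothly to the original data, and we join the two with a fixed cutoff.
\end{proof}

\end{document}
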